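\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Alg}{\textsc{Alg}\xspace}
\newcommand{\Base}{\textsc{Base}\xspace}

\title{Short Proofs for Deletion Robust\\ Submodular Maximization over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deletion robust summary is a small subset of a dataset that still contains a good solution after an oblivious adversary removes $d$ elements. For a monotone submodular objective and a matroid of rank $k$, D\"utting, Fusco, Lattanzi, Norouzi-Fard and Zadimoghaddam built summaries of size $O(k+\frac{d\log k}{\eps^2})$, with ratio $3.582+O(\eps)$ in the centralized setting and $5.582+O(\eps)$ in the streaming setting. We give short, self-contained proofs of both theorems, with size $O(k+d/\eps)$. The centralized proof is a new reduction to the problem without deletions. It rests on a single counting step, and it also improves the ratio to $3.164+O(\eps)$. For streams we give a direct analysis of a known buffered swapping algorithm.
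\end{abstract}

\section{Introduction}

Many selection tasks in machine learning, data summarization among them, ask for a feasible set that maximizes a monotone submodular function. Feasibility is often described by a matroid, which can express a budget on the whole selection as well as quotas on categories. If the data do not change, the greedy algorithm is a $2$-approximation \citep{FNW78} and continuous greedy is an $e/(e-1)$-approximation \citep{CCPV11}. In practice, items may be withdrawn after the data have been compressed. One then needs a summary from which a good solution can still be recovered.

\subsection{The Deletion Robust Approach}

The model has two phases. In Phase I the algorithm reads the ground set $V$, either offline or as a stream, and keeps a summary $W\subseteq V$. In Phase II it learns a set $D$ of at most $d$ deleted elements, fixed independently of its random choices. It must then output an independent subset of $W\setminus D$ that competes with the best independent subset of $V\setminus D$.

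Suppose that a $\beta$-approximation \Alg for the problem without deletions is available. The main results of \citet[Theorems 3.1 and 4.1]{DFLNZ22} state that, for $\eps\in(0,1/3)$, there are
\begin{itemize}
\item a centralized $(2+\beta+O(\eps))$-approximation with summary size $O(k+\frac{d\log k}{\eps^2})$, and
\item a streaming $(4+\beta+O(\eps))$-approximation with summary size and memory $O(k+\frac{d\log k}{\eps^2})$.
\end{itemize}
The same paper shows that every constant-factor approximation needs a summary of size $\Omega(k+d)$.

\subsection{Our Results}

We prove both statements, for every $\beta$, with the following bounds. They hold for all $\eps\in(0,1)$.
\begin{center}
\begin{tabular}{lll}
\toprule
Setting & Ratio & Space\\
\midrule
Centralized (Corollary~\ref{cor:central}) & $(2+\beta)/(1-\eps)$ & summary size $k+d/\eps$\\
Streaming (Theorem~\ref{thm:stream}) & $\beta+4/(1-\eps)$ & summary size and memory $k+2d/\eps+1$\\
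\bottomrule
\end{tabular}
\end{center}

The centralized algorithm solves the problem without deletions, sets aside one element of the solution, and repeats. The element is drawn in proportion to its contribution. Hence the probability of drawing a deleted element equals the share of the solution's value that is carried by $D$. At most $d$ draws can be deleted elements, so this share is at most $\eps$ on average over $d/\eps$ rounds. We return a random round. The argument treats the solver as a black box and never uses the augmentation property of matroids. Replacing greedy by a better solver lowers the ratio from $3.582+O(\eps)$, the best that we know of for polynomial time and $\tilde O(k+d)$ space, to $3.164+O(\eps)$. The cost is running time: the solver is called about $d/\eps$ times.

In the streaming setting the algorithm is known, and our contribution is a short and complete proof. Rejected elements receive half of their marginal gain as weight. With this convention, every element of positive weight that the algorithm throws away is a lightest element of a circuit. One exchange step then replaces the theorem on swapping algorithms that earlier proofs import.

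\subsection{Related Work}

\citet{MKK17} obtain robustness by keeping $d+1$ disjoint solutions, one of which must escape the deletions. This takes $\Omega(kd)$ space. Our centralized algorithm can be seen as a sampled version of their pigeonhole argument, in which each solution leaves behind a single element. Summaries of size $\tilde O(k+d)$ were first found for cardinality constraints \citep{MBNTC17,KZK18}.

\citet{DFLNZ22} reach general matroids by sorting elements into buckets of nearly equal marginal gain and sampling from large buckets. The $d$ most valuable elements and the elements of small gain are treated separately. Optimal elements blocked by the matroid are charged through Hall's theorem in the centralized setting, and through a theorem of \citet{Var11} in the streaming setting. The journal version \citep{DFLNZ25} also covers non-monotone objectives. We take Phase II, and the split of the optimum into stored and unstored elements, from \citet{DFLNZ22}.

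The simplest earlier proofs that we know are those of \citet{ZTG22}, who remove the buckets by sampling with probability \emph{inversely} proportional to the marginal gain. Their centralized algorithm has ratio $2+\beta+O(\eps)$ and size $O(k+\frac{d\log k}{\eps})$. Its analysis combines a lemma on this sampling rule, pools of harmonically decreasing sizes, the monotonicity of the sampled gains, and a charging argument for blocked elements. Section~\ref{sec:central} needs none of these, apart from the textbook guarantee of greedy.

For streams, \citet{ZTG22} put a sampling buffer in front of the swapping algorithm of \citet{CK15}, whose guarantee they cite, and state ratio $4+O(\eps)$ with size $k+d/\eps$. We use the variant that filters the buffer before each draw, which appears as \textsc{Robust-Swap} in \citet{DFLNSZ26}. Remark~\ref{rem:filter} explains why the filter matters. In Section~\ref{sec:stream}, the sampling calculation is due to \citet{ZTG22}. The weights of accepted elements, and the inequalities relating them to $f$ and to the final solution, are due to \citet{CK15}. The exchange step is the matroid form of the classical red rule for spanning trees \citep{Tar83}.

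\section{Preliminaries}

Throughout, $f:2^V\to\mathbb{R}_{\ge0}$ is monotone and submodular, with $f(\emptyset)=0$. We write $X+x$ for $X\cup\{x\}$, $X-x$ for $X\setminus\{x\}$, and $f(x\mid X)$ for $f(X+x)-f(X)$. For weights $w$ on elements, $w(X)=\sum_{x\in X}w(x)$. List a set $X$ as $x_1,\dots,x_r$ and let $X_{<j}=\{x_1,\dots,x_{j-1}\}$. Since $f(X)=\sum_j f(x_j\mid X_{<j})$, submodularity gives
\begin{align}
f(X)&\ge\textstyle\sum_j f(x_j\mid P_j) &&\text{if } P_j\supseteq X_{<j}\text{ for all } j,\label{eq:lower}\\
f(X)&\le\textstyle\sum_j f(x_j\mid P_j) &&\text{if } P_j\subseteq X_{<j}\text{ for all } j.\label{eq:upper}
\end{align}
Also, $f$ is subadditive: $f(X\cup Y)\le f(X)+f(Y)$.

The independent sets form a matroid $\cM$ of rank $k$. We assume that all singletons are independent, as the other elements can be ignored. A \emph{circuit} is a minimal dependent set, and $X$ \emph{spans} $y$ if $X+y$ has the same rank as $X$. We use two standard facts \citep[Chapter 1]{Oxl11}. First, if $A$ is independent and $A+x$ is not, then $A+x$ contains a unique circuit $C(A+x)$, and removing any element of this circuit restores independence. Second, if $X$ spans every element of $Y$, then $X$ spans everything that $Y$ spans.

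A routine for the problem without deletions is a $\beta$-approximation if, on every input $X\subseteq V$, it returns an independent subset of $X$ whose expected value is at least $1/\beta$ times that of the best one. In the analysis we fix a set $D$ with $|D|\le d$ and let $\OPT$ be a most valuable independent subset of $V\setminus D$. A two-phase algorithm has ratio $\gamma$ if, for every such $D$, its output $S$ satisfies $f(\OPT)\le\gamma\,\E{f(S)}$. Summary size and memory are measured in elements.

\section{Centralized Algorithm}\label{sec:central}

Phase I returns an independent set $A$ and a reserve $B$, and the summary is $A\cup B$. For intuition, suppose that $D$ came from a known distribution. At most $d/\eps$ elements could then have deletion probability above $\eps$. We would put them in $B$ and solve the problem on $V\setminus B$. Algorithm~\ref{alg:central} achieves a similar effect with no information about $D$. It uses a deterministic routine \Base for the problem without deletions, for instance greedy.

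\begin{algorithm}[ht]
\caption{Centralized Phase I}\label{alg:central}
\begin{algorithmic}[1]
\STATE $m\gets\lfloor d/\eps\rfloor+1$, \ $B_1\gets\emptyset$
\FOR{$i=1,\dots,m$}
\STATE $A_i\gets\Base(V\setminus B_i)$, listed in any order
\STATE For $a\in A_i$, let $w_i(a)$ be the marginal gain of $a$ over its predecessors in the list
\STATE Draw $x\in A_i$ with probability $w_i(x)/f(A_i)$ and set $B_{i+1}\gets B_i+x$\\
(if $f(A_i)=0$, draw nothing and set $B_{i+1}\gets B_i$)
\ENDFOR
\RETURN $(A,B)=(A_t,B_t)$, for $t$ uniformly random in $\{1,\dots,m\}$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Phase II, for both settings}\label{alg:two}
\begin{algorithmic}[1]
\RETURN the more valuable set $S$ among $A\setminus D$ and $\Alg((A\cup B)\setminus D)$
\end{algorithmic}
\end{algorithm}

Let $s$ be the expectation of $f(S)$ conditioned on the outcome of Phase I. The set $\OPT\cap B$ is an independent subset of the input of \Alg, so $f(\OPT\cap B)\le\beta s$. By the choice of $S$ and by subadditivity,
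\begin{equation}\label{eq:split}
f(A\setminus D)\le s\qquad\text{and}\qquad f(\OPT)\le\beta s+f(\OPT\setminus B).
\end{equation}

\begin{theorem}\label{thm:central}
Let $\eps\in(0,1)$, let \Base be a deterministic $\alpha$-approximation, and let \Alg be a $\beta$-approximation. Then Algorithms~\ref{alg:central} and~\ref{alg:two} have ratio $(\alpha+\beta)/(1-\eps)$ and summary size at most $k+d/\eps$.
\end{theorem}

\begin{proof}
The size bound holds because $|A|\le k$ and $|B|\le m-1$.

Let $\rho_i$ be the probability, given the earlier rounds, that round $i$ draws an element of $D$. No element is drawn twice, so $\sum_i\E{\rho_i}\le d$. Therefore $\E{\rho_t}\le d/m\le\eps$.

By the sampling rule, $w_t(A\cap D)=\rho_t f(A)$. Since $w_t(A)=f(A)$, inequality \eqref{eq:lower} gives
\[
f(A\setminus D)\ge w_t(A\setminus D)=(1-\rho_t)f(A).
\]
Moreover $f(\OPT\setminus B)\le\alpha f(A)$, because $A=\Base(V\setminus B)$. Combining these two bounds with \eqref{eq:split},
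\[
(1-\rho_t)f(\OPT)\le\beta s+\alpha(1-\rho_t)f(A)\le(\alpha+\beta)s.
\]
Taking expectations yields $(1-\eps)f(\OPT)\le(\alpha+\beta)\E{f(S)}$.
\end{proof}

\begin{corollary}\label{cor:central}
Summary size $k+d/\eps$ suffices for ratio $(2+\beta)/(1-\eps)$, which is at most $2+\beta+(3+\frac32\beta)\eps$ for $\eps\in(0,1/3)$. For every fixed $\eps\in(0,1/3)$, it also suffices for ratio $3.164+O(\eps)$ in polynomial time.
\end{corollary}

\begin{proof}
For the first claim let \Base be greedy, which has $\alpha=2$ (Appendix~\ref{app:greedy} recalls the proof). For the second claim, \citet{BF24} give, for every fixed $\eps>0$, a deterministic polynomial-time algorithm that attains a $1-1/e-\eps$ fraction of the optimum of a monotone submodular function over a matroid. Use it as both \Base and \Alg, and note that $2e/(e-1)<3.164$.
\end{proof}

\section{Streaming Setting}\label{sec:stream}

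The streaming algorithm maintains an independent set $A$, a weight $w(a)$ for each $a\in A$, and a buffer $B$. The \emph{price} of an element $x\notin A$ is the weight that must be given up to insert it in the current $A$:
\[
p(x)=\begin{cases}0&\text{if } A+x\in\cM,\\ \min\{w(a): a\in C(A+x)-x\}&\text{otherwise.}\end{cases}
\]
An element may stay in the buffer only if its marginal gain is more than twice its price. When the buffer is full, one of its elements moves to $A$. The weights of rejected and evicted elements are used only in the analysis and are not stored.

\begin{algorithm}[ht]
\caption{Streaming Phase I}\label{alg:stream}
\begin{algorithmic}[1]
\STATE $m\gets\lfloor 2d/\eps\rfloor+1$, \ $A\gets\emptyset$, \ $B\gets\emptyset$
\FOR{each element $v$ of the stream}
\STATE $B\gets B+v$
\STATE\label{line:filter} \emph{Reject} every $x\in B$ with $f(x\mid A)\le 2p(x)$: set $w(x)\gets\frac12 f(x\mid A)$ and remove $x$ from $B$
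\IF{$|B|=m$}
\STATE Draw $g\in B$ with probability proportional to $1/f(g\mid A)$
\STATE \emph{Accept} $g$: set $w(g)\gets f(g\mid A)$ and move $g$ from $B$ to $A$
\STATE If $A$ is dependent, \emph{evict} from $A$ a lightest element of its circuit
\ENDIF
\ENDFOR
\RETURN $(A,B)$
\end{algorithmic}
\end{algorithm}

After line~\ref{line:filter} all marginal gains in $B$ are positive, so the draw is well defined.

\begin{theorem}\label{thm:stream}
Let $\eps\in(0,1)$ and let \Alg be a $\beta$-approximation. Then Algorithms~\ref{alg:stream} and~\ref{alg:two} have ratio $\beta+4/(1-\eps)$, with summary size and memory at most $k+2d/\eps+1$.
\end{theorem}

\begin{proof}
At most $k+m$ elements are stored at any time. Below, $A$ and $B$ denote the final sets unless we call them current. Let $U$ be the set of all accepted elements and let $O=\OPT\setminus B$. Every element of $O$ was accepted or rejected, so it has a weight. Accepting $g$ raises the weight of the current $A$ by $w(g)-p(g)\ge w(g)/2$. Hence
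\begin{equation}\label{eq:U}
w(U)\le 2w(A).
\end{equation}

\emph{Exchange.} We claim that $w(O)\le w(A)$. When an element $x$ is rejected or evicted, either $w(x)=0$, or $x$ is a lightest element of a circuit $C$ whose other elements are in the current $A$. Follow the run while updating an independent set $O'$, initially $O$. Whenever some $x\in O'$ is rejected or evicted, delete it from $O'$ if $w(x)=0$. Otherwise, since $C-x$ spans $x$ and $O'-x$ does not, some $y\in C-x$ is not spanned by $O'-x$, and we replace $x$ by $y$. These updates keep $O'$ independent and never lower its weight. They also keep $O'$ disjoint from $B$ and from the elements rejected or evicted so far. Thus $O'\subseteq A$ at the end, which proves the claim.

List $U\cup O$ in the order in which its elements left the buffer. When an element leaves, the current $A$ consists of earlier elements of this list. So \eqref{eq:upper}, \eqref{eq:U} and the claim give
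\begin{equation}\label{eq:four}
f(O)\le f(U\cup O)\le w(U)+2w(O\setminus U)\le 4w(A).
\end{equation}

\emph{Robustness.} Condition on the history before a draw, and let $Z=\sum_x 1/f(x\mid A)$, for the current $A$ and with $x$ ranging over the current buffer. Each of these $m$ elements contributes exactly $1/Z$ to the expectation of $w(g)$, and at most $d$ of them are in $D$. Summing over the draws and using \eqref{eq:U},
\begin{equation}\label{eq:loss}
\E{w(U\cap D)}\le\frac dm\,\E{w(U)}\le\eps\,\E{w(A)}.
\end{equation}
Evicted elements never return. So when $a\in A$ was accepted, the current $A$ contained all elements of the final $A$ that were accepted earlier. By \eqref{eq:lower}, $f(A\setminus D)\ge w(A\setminus D)\ge w(A)-w(U\cap D)$, and therefore
\begin{equation}\label{eq:survive}
\E{f(A\setminus D)}\ge(1-\eps)\,\E{w(A)}.
\end{equation}

Finally, \eqref{eq:split}, \eqref{eq:four} and \eqref{eq:survive} give
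\[
f(\OPT)\le\beta\,\E{f(S)}+4\,\E{w(A)}\le\Big(\beta+\frac4{1-\eps}\Big)\E{f(S)}.\qedhere
\]
\end{proof}

For $\eps\in(0,1/3)$ the ratio is at most $4+\beta+6\eps$. Taking continuous greedy as \Alg, with $\beta=e/(e-1)$ \citep{CCPV11}, gives the following.

\begin{corollary}
For $\eps\in(0,1/3)$ there is a single-pass algorithm with ratio $5.582+6\eps$ whose summary size and memory are $O(k+d/\eps)$.
\end{corollary}

\begin{remark}\label{rem:filter}
The same proof gives the ratio $4+O(\eps)$ stated by \citet{ZTG22}, if Phase II may evaluate $f$ on deleted elements, as theirs does. Remove $D$ from $B$, alternate filtering and drawing until the buffer is empty, and output $A\setminus D$. The extra draws avoid $D$, so \eqref{eq:loss} and \eqref{eq:survive} still hold, and \eqref{eq:four} now holds with $O=\OPT$. The ratio is $4/(1-\eps)$.

For this variant it is essential to filter \emph{before} drawing, whereas the arXiv version of \citet{ZTG22} draws first and tests afterwards. Take rank one, an additive $f$, and a buffer of fixed size. Let an element $x$ of value $3$ be followed by many elements of value $1$, and let $D=\{x\}$. Without the filter, $x$ is drawn with probability tending to $1$. It is then accepted and never evicted, so $A\setminus D$ is empty.
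\end{remark}

\section{Conclusion and Future Work}

Both theorems of \citet{DFLNZ22} have short proofs, and both hold with summary size $O(k+d/\eps)$. The proof of Theorem~\ref{thm:central} uses only that subsets of feasible sets are feasible. It therefore applies to every downward-closed constraint, with $k$ the largest size of a feasible set. We do not know whether a similar black-box reduction exists for streams, or whether the centralized ratio can approach $e/(e-1)$ with a summary of size $O(k+d)$.

\appendix
\section{The Greedy Guarantee Used in Section~\ref{sec:central}}\label{app:greedy}

For completeness we recall why greedy is a $2$-approximation \citep{FNW78}. On input $X$, it repeatedly adds an element of largest marginal gain among those that preserve independence. It ends with a maximal independent subset $G=\{g_1,\dots,g_r\}$ of $X$, listed in order of insertion.

Let $O\subseteq X$ be independent, so that $q=|O|\le r$. Label its elements $o_q,\dots,o_1$, in this order, as follows. When $j$ unlabeled elements remain, they form an independent set larger than $G_{<j}$. By the augmentation property, one of them lies outside $G_{<j}$ and can be added to it; call it $o_j$. Greedy chose $g_j$ while $o_j$ was available, so $f(o_j\mid G)\le f(o_j\mid G_{<j})\le f(g_j\mid G_{<j})$. Hence
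\[
f(O)\le f(G)+\sum_{j\le q}f(o_j\mid G)\le f(G)+\sum_{j\le q}f(g_j\mid G_{<j})\le 2f(G).
\]

\end{document}
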